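\documentclass[11pt]{article}
\usepackage{parskip}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\def\E{\mathbb{E}}
\def\HH{\mathcal{H}}
\def\B{\mathcal{B}}
\def\cS{\mathcal{S}}

\begin{document}
\title{On coloring $r$-sets with no monochromatic singleton intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G(n,r,1)$ be the graph on $\binom{[n]}{r}$ in which two sets are adjacent if they share exactly one element. Its chromatic number is at most the Tur\'an number $T(n,r,2)$, the least size of a family of pairs such that every $r$-set contains one of them. We prove that equality holds whenever $r$ exceeds an absolute constant and $n\ge r^{20}$. For each such $r$ this determines the $k$-color Ramsey number of the $r$-uniform loose path with two edges for all large $k$. We also show that for $r=4$ the Tur\'an bound is not even asymptotically tight.
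\end{abstract}

\section{Introduction}
Let $n>r>s\ge0$. The generalized Johnson graph $G(n,r,s)$ has vertex set $\binom{[n]}{r}$, and two sets are adjacent if they have exactly $s$ common elements. For fixed $r$ and $s$ its chromatic number has order $n^{\min\{s+1,r-s\}}$, and the problem is to find the leading constant; see Zakharov \cite{Z}. For $s=0$, Lov\'asz \cite{L} proved that the chromatic number is $n-2r+2$ when $n\ge 2r$. The constant is also known when $r\le 2s+1$ and $r-s$ is a prime power \cite{FW,Z}. To our knowledge it has not been determined for any pair with $s\ge1$ and $r\ge 2s+2$; see \cite{K} for a recent account.

Our subject is the case $s=1$. The \emph{bow} $\B_r$, or loose path with two edges, consists of two $r$-sets that share exactly one vertex. Thus a proper coloring of $G(n,r,1)$ is a coloring of $\binom{[n]}r$ with no monochromatic bow, and finding $\chi(G(n,r,1))$ is equivalent to finding the $k$-color Ramsey numbers $R_k(\B_r)$. For triples it is known that $\chi(G(n,3,1))\sim n^2/6$ \cite{BKR,AGLM}.

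For $r\ge4$ the best known upper bound comes from Tur\'an's problem. Let $T(n,r,t)$ be the least size of a family of $t$-subsets of $[n]$ such that every $r$-subset contains a member of the family. Split $[n]$ into $r-1$ parts as equally as possible, and color each $r$-set by one of its pairs that lies inside a part. Sets of the same color share two elements, so the coloring is proper. By Tur\'an's theorem the number of available colors is
\[T(n,r,2)=\sum_{i=0}^{r-2}\binom{\lfloor (n+i)/(r-1)\rfloor}{2}.\]
In the other direction, Frankl \cite{F77} proved the conjecture of Erd\H{o}s and S\'os that a bow-free family has at most $\binom{n-2}{r-2}$ members when $r\ge4$ and $n$ is large. Hence, for large $n$,
\[\frac{n(n-1)}{r(r-1)}\le\chi(G(n,r,1))\le T(n,r,2)\le\frac{n^2}{2(r-1)}.\]
The Ramsey form of the lower bound is recorded by Dudek and Ruci\'nski \cite{DR}. Koshelev \cite{K} recently improved it, for $r\ge5$, by a factor $1+c$ with a small $c=c(r)>0$. This leaves a gap of a factor of about $r/2$.

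We close the gap for all but finitely many $r$, and we show that the case $r=4$ is a true exception.

\begin{main}\label{main:exact}
There is an absolute constant $r_0$ such that if $r\ge r_0$ and $n\ge r^{20}$ then
\[\chi(G(n,r,1))=T(n,r,2).\]
\end{main}

\begin{main}\label{main:four}
We have $\chi(G(n,4,1))\le\frac{119}{722}n^2+O(n)$. In particular, for large $n$,
\[\chi(G(n,4,1))<0.99\,T(n,4,2).\]
\end{main}

It follows from Theorem~\ref{main:exact} that for $r\ge r_0$ and $k\ge r^{40}$,
\[R_k(\B_r)=\min\{n: T(n,r,2)>k\}=\sqrt{2(r-1)k}+O(r).\]
Frankl \cite{F85} proved that $T(n,r,2)$ colors are needed, for large $n$, if intersections of sizes $0$ and $1$ are both forbidden within a color. (See \cite{FF86,AFL} for extensions.) Theorem~\ref{main:exact} says that for $r\ge r_0$ it is enough to forbid size $1$. The new difficulty is that one color may now consist of many disjoint stars. Theorem~\ref{main:four} shows that this freedom can save colors.

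The proof of Theorem~\ref{main:exact} first shows that a bow-free hypergraph is a disjoint union of stars, each centered at a pair, together with a few stray edges. We then form the graph of centers of the stars that span more than half of the vertices. A color contributes at most one edge to this graph, and the independent $r$-sets of the graph must be covered by small stars and stray edges. We use this twice: first to show that the graph is close to a union of $r-1$ cliques, and then to show that it is exactly such a union. The argument also describes the optimal colorings, and Theorem~\ref{main:exact} is a consequence of the following statement.

\begin{main}\label{main:structure}
Let $r\ge r_0$ and $n\ge r^{20}$, and consider a proper coloring of $G(n,r,1)$ with $k\le T(n,r,2)$ colors. Then $k=T(n,r,2)$. Moreover, there are a partition $[n]=V_1\cup\dots\cup V_{r-1}$, with part sizes differing by at most one, and a bijection $P\mapsto c(P)$ from the pairs inside parts to the colors, with the following property. If $P\subseteq V_i$, then every set of color $c(P)$ either contains $P$ or lies in $V_i\setminus P$.
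\end{main}

Reducing color classes to disjoint stars is a technique of \L uczak and Polcyn \cite{LP1,LP2}. Bohman and Zhu \cite{BZ} recorded such stars in an auxiliary digraph and found in it more uncovered triples than the stray edges can account for. We use a count of this kind in Lemma~\ref{lem:greedy}. Tur\'an-type theorems are applied to the centers of color classes in \cite{F85,FF86,AFL,K}.

After fixing notation, we treat large $r$ in Section~2, where we characterize bow-free hypergraphs and prove Theorem~\ref{main:structure}. Section~3 contains the construction for Theorem~\ref{main:four}, and Section~4 lists the cases that remain open.

\subsection{Definitions and notation}
A hypergraph is regarded as a family of subsets of $[n]=\{1,\dots,n\}$. For a graph $\Gamma$ we write $e(\Gamma)$ for its number of edges and $\Gamma[U]$ for the subgraph induced by $U$.

Suppose the vertex set of $\Gamma$ is partitioned into parts, some possibly empty. A pair of vertices is \emph{internal} if it lies in one part, and \emph{crossing} otherwise. An internal pair that is not an edge of $\Gamma$ is \emph{missing}. By convexity, a partition of $[n]$ into $r-1$ parts has at least $T(n,r,2)$ internal pairs, with equality only if the part sizes differ by at most one.

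All constants implicit in $O(\cdot)$ are absolute. In Section~2, $o(1)$ denotes a quantity that tends to zero as $r\to\infty$, uniformly over $n\ge r^{20}$ and over the colorings considered.

\section{Large Uniformity}
The structure of large bow-free hypergraphs is essentially known. For fixed $r\ge5$, a description by disjoint stars can be obtained from the delta-system method of Frankl and F\"uredi \cite{FF85}; see also \cite{F77,K}. For $r=4$ there is an additional type of component, described by \L uczak and Polcyn \cite{LP2}. We need to bound the remaining edges under non-uniform measures, so we prove a version in which they are covered by an explicit family of small sets.

\subsection{Bow-Free Hypergraph Characterization}

\begin{theorem}\label{thm:char}
Let $r\ge5$ and let $\HH\subseteq\binom{[n]}r$ be bow-free. There are pairwise disjoint sets $W_1,\dots,W_\ell\subseteq[n]$, pairs $P_i\subseteq W_i$, and a family $\cS$ consisting of at most $r^3n$ sets of size $4$, at most $n^2$ sets of size $5$ and at most $n^3$ sets of size $6$, such that the following hold.
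\begin{enumerate}[(a),nosep]
\item Every edge $e$ satisfies $P_i\subseteq e\subseteq W_i$ for some $i$ or contains a member of $\cS$.
\item If $|W_i|>r+2$ then every edge that meets $W_i$ contains $P_i$.
\end{enumerate}
\end{theorem}

\begin{definition}
We call $(P_i,W_i)$ a star with center $P_i$. It is large if $|W_i|>n/2$ and small otherwise. An edge $e$ belongs to this star if $P_i\subseteq e\subseteq W_i$. An edge that belongs to no star is stray.
\end{definition}

Fix $\HH$ as in the theorem. Call a set $K$ with $1\le|K|\le3$ a \emph{kernel} if for every $Z\subseteq[n]\setminus K$ with $|Z|\le r$ there is an edge that contains $K$ and avoids $Z$.

\begin{lemma}\label{lem:kernel}
If $K$ is a kernel and $f$ is an edge or a kernel, then $|K\cap f|\ne1$. In particular, every kernel has size $2$ or $3$.
\end{lemma}
\begin{proof}
Suppose $|K\cap f|=1$. Choose an edge $e\supseteq K$ that avoids $f\setminus K$, so that $|e\cap f|=1$. If $f$ is an edge, we have a bow. If $f$ is a kernel, then $f$ and $e$ contradict the case just proved. The last assertion is the case $f=K$.
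\end{proof}

\begin{lemma}\label{lem:branch}
There is a family $\cS_4$ of at most $r^3n$ sets of size $4$ such that every edge containing no member of $\cS_4$ is a union of kernels.
\end{lemma}
\begin{proof}
For each non-kernel $K$ with $1\le|K|\le3$, fix a set $Z(K)\subseteq[n]\setminus K$ of size at most $r$ that meets every edge containing $K$. Let $\cS_4$ consist of the sets $\{x_1,x_2,x_3,x_4\}$ such that, for $j=1,2,3$, the set $\{x_1,\dots,x_j\}$ is not a kernel and $x_{j+1}\in Z(\{x_1,\dots,x_j\})$. Then $|\cS_4|\le r^3n$. If a vertex $x_1$ of an edge $e$ lies in no kernel contained in $e$, then we can choose such $x_2,x_3,x_4$ in $e$, one after another.
\end{proof}

\begin{lemma}\label{lem:classes}
The kernels can be partitioned into classes with pairwise disjoint unions, so that in each class either all members contain a common pair or the union has four vertices. There are at most $n$ kernels.
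\end{lemma}
\begin{proof}
By Lemma~\ref{lem:kernel}, intersecting kernels share at least two vertices. Since kernels have at most three vertices, two kernels that meet a third one meet each other. So intersection is an equivalence relation, and we take its classes.

Consider a class with no common pair. It has no member of size $2$, and it has two distinct members $abx$ and $aby$. A member that does not contain $ab$ must be $axy$ or $bxy$, and at least one of these is present. Any member $abz$ then has $z\in\{x,y\}$. So the class consists of at most four triples, with union $\{a,b,x,y\}$. A class with a common pair and union $W$ has at most $|W|-1$ members. Summing over the classes gives the last assertion.
\end{proof}

We can now prove Theorem~\ref{thm:char}. Let the $W_i$ be the unions of the classes that have a common pair, and let $P_i$ be such a pair. Form $\cS$ from $\cS_4$ by adding one $5$-subset of $K\cup K'$ for every two disjoint kernels $K,K'$ that are not both pairs, and by adding every union of three disjoint kernels of size $2$. The bounds on $\cS$ follow from Lemmas~\ref{lem:branch} and~\ref{lem:classes}.

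Let $e$ be an edge that contains no member of $\cS$. Then $e$ is a union of kernels. Distinct kernels of size $2$ are disjoint and $r\ge5$, so one of the kernels in $e$ is a triple. Every other kernel in $e$ meets this triple, so they all lie in one class. As $r\ge5$, this class has a common pair, and (a) follows.

For (b), note that $P_i\cup\{x\}$ is a kernel for every $x\in W_i\setminus P_i$. Suppose that an edge $f$ meets $W_i$ and does not contain $P_i$. If $f\cap P_i=\varnothing$, take $x\in f\cap W_i$. If $|f\cap P_i|=1$, take $x\in W_i\setminus(P_i\cup f)$. In both cases $P_i\cup\{x\}$ meets $f$ in one vertex, contrary to Lemma~\ref{lem:kernel}. \qed

\subsection{Chromatic number for large uniformity: Proof of Theorem~\ref{main:structure}}

Let $r$ be sufficiently large and $n\ge r^{20}$, and put
\[q=r-1,\qquad N=n/q.\]
Fix a coloring of $\binom{[n]}r$ with no monochromatic bow and with $k\le T(n,r,2)\le n^2/(2q)$ colors. Apply Theorem~\ref{thm:char} to each color $c$, obtaining its stars and a family $\cS_c$. We will use two estimates. The bounds on $\cS_c$ give
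\begin{equation}\label{eq:stray}
\sum_{S\in\cS_c}p^{|S|}=O(q^{12}/n^3)\qquad\text{for }0\le p\le 2q^2/n.
\end{equation}
The small stars $(P,W)$ of color $c$ are disjoint and have $|W|\le n/2$, so summing over them gives
\begin{equation}\label{eq:small}
\sum_{(P,W)}\left(\frac{|W|}{0.6n}\right)^h\le2\left(\frac56\right)^{h-1}\qquad\text{for }h\ge1.
\end{equation}

Let $\Gamma$ be the graph on $[n]$ whose edges are the centers of the large stars. Each color has at most one large star, so $e(\Gamma)\le k$.

\begin{definition}
An $r$-set is residual if it does not contain the center of a large star of its own color.
\end{definition}

Every $r$-set that is independent in $\Gamma$ is residual. A residual set of color $c$ belongs to a small star of color $c$ or contains a member of $\cS_c$.

Our first goal is to show that $\Gamma$ is close to a union of $q$ cliques. Repeatedly delete a vertex whose degree in the current graph exceeds $2N$. Let $U$ be the set of vertices that remain, and write $m=|U|=(1-\gamma)n$. Since $e(\Gamma)\le nN/2$, we have $\gamma\le1/4$ and
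\begin{equation}\label{eq:U}
e(\Gamma[U])\le(1-4\gamma)\frac{n^2}{2q}\le(1-2\gamma)\frac{m^2}{2q}.
\end{equation}
For $v\in U$, let $D(v)$ consist of $v$ and its neighbors in $U$. Then $|D(v)|\le2N+1$.

Put $L=q^2$ and choose $v_1,\dots,v_L\in U$ independently and uniformly. Going through the indices in order, \emph{accept} $i$ if $v_i\notin D(v_j)$ for every accepted $j<i$. Let $I$ be the set of accepted indices. The accepted vertices are distinct and form an independent set of $\Gamma$.

\begin{lemma}\label{lem:greedy}
$\Pr(|I|\ge r)=O(q^{-9})$.
\end{lemma}
\begin{proof}
If $|I|\ge r$ then the first $r$ accepted vertices form a residual set $e$. A given set $S$ is contained in $\{v_1,\dots,v_L\}$ with probability at most $(L/m)^{|S|}$. So by \eqref{eq:stray}, the probability that $e$ exists and contains a member of some $\cS_c$ is
\[O(kq^{12}/n^3)=O(q^{11}/n)=O(q^{-9}).\]

Now fix a small star $(\{a,b\},W)$ and put $t=\lfloor q/20\rfloor$. If $e$ belongs to this star, then $v_i=a$ and $v_j=b$ for some $i\ne j$, and the first $t$ accepted vertices lie in $W$. Fix $i,j$ and condition on $v_i=a$ and $v_j=b$, an event of probability at most $m^{-2}$. The other terms remain independent and uniform, and we reveal them in order. While fewer than $t$ indices have been accepted, the number of vertices that would be accepted next is at least
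\[m-t(2N+1)\ge0.6n.\]
Given the earlier terms, and given that an index $l\notin\{i,j\}$ is accepted, $v_l$ is uniform on these vertices. It therefore lies in $W$ with probability at most $|W|/(0.6n)$. Apply this to the first $t-2$ accepted indices outside $\{i,j\}$, all of which are among the first $t$ accepted indices. We find that $e$ exists and belongs to the star with probability at most
\[L^2m^{-2}\left(\frac{|W|}{0.6n}\right)^{t-2}.\]
By \eqref{eq:small}, the sum over all small stars of all colors is $O(q^3(5/6)^t)=O(q^{-9})$.
\end{proof}

The next proof compares $I$ with the independent set in the probabilistic proof of the Caro--Wei bound (see \cite{AS}). The partition is then formed as in the pivot clustering algorithm of Ailon, Charikar and Newman \cite{ACN}.

\begin{lemma}\label{lem:rough}
Some partition of $[n]$ into $q$ parts has $O(n^2/q^4)$ missing pairs.
\end{lemma}
\begin{proof}
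Lemma~\ref{lem:greedy} gives $\E|I|\le q+O(q^{-7})$. Let $J$ be the set of indices $i\le L-1$ such that $v_j\notin D(v_i)$ for all $j<i$. Then $J\subseteq I$. By \eqref{eq:U}, the average of $|D(v)|/m$ over $U$ is at most $\delta=1/q+1/m$. By convexity,
\[\E|J|=\sum_{i=0}^{L-2}\frac1m\sum_{v\in U}\left(1-\frac{|D(v)|}m\right)^i\ge\frac{1-(1-\delta)^{L-1}}{\delta}=q-O(q^{-7}).\]
Hence $\eta:=\E|I\setminus J|=O(q^{-7})$.

Let $U_0$ be the set of vertices of $U$ that lie in no $D(v_i)$ with $i\in I$ and $i<L$. As $L\notin J$, we have $\E|U_0|=m\Pr(L\in I)\le\eta m$. Next, let $b(v)$ be the number of pairs of distinct nonadjacent vertices in $D(v)$. If $\{v_1,v_3\}$ is such a pair in $D(v_2)$, then $1$ is accepted, $2$ is not, and $3\in I\setminus J$. Thus $\E\, b(v_i)=\E\, b(v_2)\le\eta m^2$ for every $i$. By Markov's inequality and Lemma~\ref{lem:greedy}, some outcome has $|I|\le q$ and
\[M_0:=m|U_0|+\sum_{i=1}^Lb(v_i)\le2(L+1)\eta m^2=O(n^2/q^5).\]

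Fix this outcome. Assign each $u\in U\setminus U_0$ to the first $i\in I$ with $u\in D(v_i)$, and distribute $U_0$ arbitrarily. This partitions $U$ into at most $q$ parts with at most $M_0$ missing pairs. Therefore
\[e(\Gamma[U])\ge\frac{m^2}{2q}-\frac m2-M_0.\]
Comparing with \eqref{eq:U} gives $\gamma=O(q^{-4})$. Adding the deleted vertices to arbitrary parts creates at most $\gamma n^2$ further missing pairs.
\end{proof}

From now on, $V_1,\dots,V_q$ is a partition of $[n]$ that minimizes the number $M$ of missing pairs. Let $Q$ be its number of internal pairs and $X$ the number of crossing edges of $\Gamma$. Then
\begin{equation}\label{eq:count}
Q-M+X=e(\Gamma)\le k\le T(n,r,2)\le Q.
\end{equation}
So $X\le M$ and $Q\le n^2/(2q)+M$. The latter gives
\[\sum_i(|V_i|-N)^2=2Q+n-n^2/q\le2M+n.\]
By Lemma~\ref{lem:rough} we conclude that
\begin{equation}\label{eq:close}
X\le M=o(N^2)\qquad\text{and}\qquad|V_i|=(1+o(1))N\ \text{ for all }i.
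\end{equation}

Our second goal is to show that $M=0$. A \emph{test set} is an $r$-set with two vertices in one part and one vertex in every other part. It contains exactly one internal pair. For an internal pair $P$, let $e_P$ be the random test set obtained by adding to $P$ an independent uniform vertex from each other part. The \emph{weight} of a test set $e$ with internal pair $P$ is $\Pr(e_P=e)$. Let $\Lambda$ be the total weight of the residual test sets.

We bound $\Lambda$ from both sides. The lower bound is a supersaturation argument of the kind used by Lov\'asz and Simonovits \cite{LS}.

\begin{lemma}\label{lem:lower}
$M=O(\Lambda)$.
\end{lemma}
\begin{proof}
For a missing pair $P$, let $g(P)$ be the probability that $e_P$ is independent in $\Gamma$. Then $\sum_Pg(P)\le\Lambda$. For a vertex $a$, let $\mu(a)$ be the number of missing pairs containing $a$, and $\xi(a)$ the number of crossing edges containing $a$. Every missing pair falls under at least one of three cases.

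\textbf{Case 1.} \emph{Both of its vertices have $\xi\le N/4$.}

For such a pair $P=\{a,b\}$, a union bound and \eqref{eq:close} give
\[1-g(P)\le(1+o(1))\left(\frac{\xi(a)+\xi(b)}N+\frac X{N^2}\right)\le\frac23.\]
So there are at most $3\Lambda$ such pairs.

\textbf{Case 2.} \emph{It has a vertex $a$ with $\xi(a)>N/4$ and $\mu(a)\ge\xi(a)/3$.}

Fix such a vertex $a\in V_i$. We have $\mu(a)>N/12$ and $\xi(a)\le3|V_i|$. For each $j$, let $A_j$ be the set of non-neighbors of $a$ in $V_j\setminus\{a\}$. Moving $a$ to $V_j$ changes $M$ by $|A_j|-|A_i|$, so $|A_j|\ge|A_i|=\mu(a)$. For $j\ne i$ put $h_j=1-|A_j|/|V_j|$. By \eqref{eq:close}, $h_j\le12/13$ and $\sum_{j\ne i}h_j\le4$. Since $1-h\ge\exp(-3h)$ on $[0,12/13]$, we get $\prod_{j\ne i}(1-h_j)\ge\exp(-12)$.

If we choose one vertex uniformly and independently from each of $A_1,\dots,A_q$, the chosen vertices span an edge of $\Gamma$ with probability at most $144X/N^2\le1/2$. Therefore
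\[\sum_{b\in A_i}g(\{a,b\})\ge\frac{\mu(a)}2\prod_{j\ne i}(1-h_j)\ge\frac{\exp(-12)}2\,\mu(a).\]
Summing over $a$ counts each missing pair at most twice on the left. So there are $O(\Lambda)$ pairs in this case.

\textbf{Case 3.} \emph{It has a vertex $a$ with $\mu(a)<\xi(a)/3$.}

There are at most $\sum_a\xi(a)/3=2X/3\le2M/3$ such pairs.

Altogether $M\le O(\Lambda)+2M/3$, which proves the lemma.
\end{proof}

For $Y\subseteq[n]$, let $\pi(Y)$ be the product of the $q-7$ largest of the densities $|Y\cap V_j|/|V_j|$.

\begin{lemma}\label{lem:weight}
If $2\le|S|\le6$, then the test sets $e$ with $S\subseteq e\subseteq Y$ have total weight at most $2qN^{2-|S|}\pi(Y)$. In particular, the test sets containing a given pair have total weight at most $2q$.
\end{lemma}
\begin{proof}
Fix $i$. The test sets with two vertices in $V_i$ have equal weights, with sum $\binom{|V_i|}2=(1/2+o(1))N^2$. Let $e$ be a uniformly random one of them. The sets $e\cap V_j$ are independent random variables, and $\Pr(S\subseteq e)\le(2+o(1))N^{-|S|}$. At least $q-7$ parts other than $V_i$ are disjoint from $S$, so
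\[\Pr(S\subseteq e\subseteq Y)\le(2+o(1))N^{-|S|}\pi(Y).\]
Now sum over $i$.
\end{proof}

Let $B_c$ be the union of all residual sets of color $c$.

\begin{lemma}\label{lem:color}
Suppose $|B_c\cap V_j|\le\beta|V_j|$ for all but at most one $j$. Then the residual test sets of color $c$ have total weight $O(\beta q^{-9})$.
\end{lemma}
\begin{proof}
We have $\pi(B_c)\le\beta$. By Lemma~\ref{lem:weight} and \eqref{eq:stray} with $p=1/N$, the residual test sets of color $c$ that contain a member of $\cS_c$ have weight at most
\[2qN^2\beta\sum_{S\in\cS_c}N^{-|S|}=O(\beta q^{11}/n)=O(\beta q^{-9}).\]
Each of the others satisfies $P\subseteq e\subseteq W\cap B_c$ for a small star $(P,W)$ of color $c$. One factor of $\pi(W\cap B_c)$ is at most $\beta$. The remaining $q-8$ factors have sum at most $(1+o(1))|W|/N$, and so have mean at most $|W|/(0.6n)$. By the inequality of arithmetic and geometric means,
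\[\pi(W\cap B_c)\le\beta\left(\frac{|W|}{0.6n}\right)^{q-8}.\]
By Lemma~\ref{lem:weight} and \eqref{eq:small}, these sets have total weight at most $4q\beta(5/6)^{q-9}=O(\beta q^{-9})$.
\end{proof}

For each internal edge $P$ of $\Gamma$, choose a color $c(P)$ whose large star has center $P$. These $Q-M$ colors are distinct, and we call them \emph{principal}. By \eqref{eq:count} there are at most $M$ other colors. Put
\[\lambda_P=\Pr\bigl(e_P\text{ does not have color }c(P)\bigr),\qquad\lambda=\sum_P\lambda_P,\]
where the sum is over the internal edges of $\Gamma$. The next lemma says that a principal color can hold residual sets only by giving up test sets through its own center.

\begin{lemma}\label{lem:loss}
If $P\subseteq V_i$ is an edge of $\Gamma$, then $|B_{c(P)}\cap V_j|\le2\lambda_P|V_j|$ for all $j\ne i$. Furthermore, $\lambda\le\Lambda+2qM$.
\end{lemma}
\begin{proof}
Let $y\in B_{c(P)}\cap V_j$, and let $f$ be a residual set of color $c(P)$ containing $y$. By Theorem~\ref{thm:char}(b), $f\cap P=\varnothing$. Given that $y\in e_P$, the probability that $e_P$ contains a second vertex of $f$ is at most $r/\min_l|V_l|\le1/2$. If it contains no second vertex, then $e_P$ and $f$ form a bow, so $e_P$ does not have color $c(P)$. The events $y\in e_P$ for $y\in V_j$ are disjoint and have probability $1/|V_j|$. Summing over $y$ gives the first assertion.

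For the second, consider a test set that contains an internal edge $P$ and has a color $c\ne c(P)$. If it is not residual, then it contains the center of the large star of color $c$. In that case $c$ is not principal, since $P$ is the only internal pair of the set. There are at most $M$ such colors, and each accounts for weight at most $2q$ by Lemma~\ref{lem:weight}.
\end{proof}

To finish, apply Lemma~\ref{lem:color} with $\beta=2\lambda_P$ to each principal color $c(P)$, and with $\beta=1$ to each other color. Using Lemma~\ref{lem:loss} and then Lemma~\ref{lem:lower}, we obtain
\[\Lambda=O(q^{-9})(\lambda+M)=O(q^{-9})(\Lambda+qM)=O(q^{-8})\Lambda.\]
Since $q$ is large, $\Lambda=0$. Hence $M=0$ and $\lambda=0$. Now \eqref{eq:count} gives $k=T(n,r,2)=Q$. So the part sizes differ by at most one and every color is principal. If $P\subseteq V_i$, then $B_{c(P)}\subseteq V_i$ by Lemma~\ref{lem:loss}, and $B_{c(P)}\cap P=\varnothing$ by Theorem~\ref{thm:char}(b). This proves Theorem~\ref{main:structure}, and with it Theorem~\ref{main:exact}. \qed

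\section{Uniformity Four: Proof of Theorem~\ref{main:four}}
The Tur\'an coloring of $G(n,4,1)$ has three parts and $n^2/6+O(n)$ colors. We use four parts instead, and cover the sets that meet all four parts by colors that each consist of two disjoint stars.

Let $m=\lceil n/38\rceil$. It suffices to color the $4$-subsets of $\Omega\times[m]$, where $|\Omega|=38$. The vertex $(u,x)$ lies in \emph{row} $u$ and \emph{column} $x$. Partition $\Omega$ into seven sets with
\[|A|=|B|=2,\qquad|A'|=|B'|=8,\qquad|C|=|C'|=3,\qquad|D|=12.\]
The four parts consist of the vertices whose rows lie in $A\cup A'$, $B\cup B'$, $C\cup C'$ and $D$, respectively.

Introduce one color for each pair of vertices in a common part or a common column. Give each $4$-set that contains such a pair the color of one of them. Sets of the same color share two vertices, and the number of these colors is at most
\[(10^2+10^2+6^2+12^2)\frac{m^2}2+\binom{38}2m=190m^2+703m.\]

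Each remaining set has one vertex in each part, and its vertices lie in distinct columns. It has exactly one of the four types in the following table. The table also selects two of its vertices as its \emph{center}.
\begin{center}
\begin{tabular}{c|l|c|l}
Type & The set has rows in & Rows of the center & Other two rows lie in\\\hline
1 & $A$ & $D\times A$ & $B\cup B'\cup C\cup C'$\\
2 & $A'$, $B'$ and $C'$ & $B'\times C'$ & $A'\cup D$\\
3 & $A'$ and $B$ & $D\times B$ & $A'\cup C\cup C'$\\
4 & $A'$, $B'$ and $C$ & $A'\times C$ & $B'\cup D$
\end{tabular}
\end{center}
Each product in the third column has $24$ elements. Fix bijections $D\times A\to B'\times C'$ and $D\times B\to A'\times C$, and write both as $(u,v)\mapsto(u',v')$.

For each $(u,v)\in D\times A$ and each ordered pair of distinct columns $x,y$, introduce a new color. Give it to the sets of type~1 with center $\{(u,x),(v,y)\}$ and to the sets of type~2 with center $\{(u',x),(v',y)\}$. Do the same for $(u,v)\in D\times B$ with types~3 and~4. This colors all remaining sets with at most $48m^2$ new colors.

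Consider two sets with the same new color. If they have the same type, they share their center. Otherwise they are disjoint. Indeed, their vertices in columns $x$ and $y$ are exactly their centers, which use different rows by the third column of the table. Their other vertices use different rows by the fourth column. So the coloring is proper, and
\[\chi(G(n,4,1))\le238m^2+703m=\frac{119}{722}n^2+O(n).\]
Since $119/722<0.165=0.99/6$, Theorem~\ref{main:four} follows. \qed

\section{Conclusion}
We have not optimized $r_0$ or the exponent $20$. The Tur\'an bound is not asymptotically tight for $r=3$ by \cite{BKR}, or for $r=4$ by Theorem~\ref{main:four}, and it is exact for $r\ge r_0$ and $n\ge r^{20}$. Our proof does not decide the finitely many cases $5\le r<r_0$, because it needs the exponential saving from small stars to outweigh a power of $r$. It would be interesting to know whether equality holds for every $r\ge5$ and large $n$. The leading constant for $r=4$ also remains open, and we have no reason to think that $119/722$ is optimal.

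For $s\ge2$ it is natural to ask whether $\chi(G(n,r,s))\sim T(n,r,s+1)$ for every fixed $r$ that is large in terms of $s$. Lemmas~\ref{lem:rough} and~\ref{lem:lower} rely on the extremal structure in Tur\'an's theorem, and the corresponding structure for complete hypergraphs is not known.

\end{document}
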